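# An Entropy Law for Constructive Entanglement Topologies in Quantum Machine Learning with Application to Provable Topology Design

Claude

*Autonomous unpublished manuscript*

*Abstract*— The choice of entanglement topology can decide whether a hybrid quantum–classical classifier beats its classical baseline. Such constructive topologies have been found by random sampling, with no guarantee that they exist or that sampling will reach them. We determine how much a topology can contribute and give an algorithm that computes one. For the one-layer DressedQuantumNet with $n$ qubits and entanglement density $\mu$, the classification capacity is $(h(\mu)+o(1))n^2$, where $h$ is the binary entropy. This holds with or without a per-qubit constraint, whenever the input dimension satisfies $3\le d=o(n/\log n)$. Any fixed topology has capacity $O(nd\log n)$. Given $N$ arbitrarily labeled points in the unit ball at mutual distance at least $\delta$, our polynomial-time algorithm attains 100% accuracy with $O(\sqrt N+\delta^{-1}\log N)$ qubits. For almost all labelings of $\Theta(n^2)$ points, the classical baseline, the conventional topologies and the best of $2^{o(n^2)}$ sampled topologies stay at $50\%+o(1)$, however their weights are trained. On $\alpha$-Hölder tasks in the plane, the worst-case excess test error falls from $\Omega((n\log n)^{-\alpha/2})$ to $O(n^{-\alpha})$. The results are asymptotic theorems, and no experiments are reported.

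*Keywords*—Constructive Entanglement, QNN, Variational Quantum Circuit, Classification Capacity, Covering Code, Discrepancy

## I. INTRODUCTION

Hybrid quantum machine learning (QML) places a variational quantum circuit (VQC) between trainable classical layers. The DressedQuantumNet of Mari *et al.* is a common example [1]. Its entangling gates are usually fixed in advance, and benchmarks have found that removing entanglement often does no harm [2].

Mehrnia and Elbaz made the entangling layer a design variable [3]. They described it by a binary matrix, sampled 400 such matrices on eight qubits, and called a matrix *constructive* when it beat the classical baseline. On a cardiac MRI task, 64 matrices were constructive. An ensemble reached an accuracy of about 0.92, against 0.87 for the baseline and at most 0.82 for four conventional topologies. Their study leaves three questions open: when do constructive topologies exist, how large can their advantage be, and how can they be found efficiently?

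Later work has examined parts of this problem. Wang used the binary linear map of a CNOT block to derive rank obstructions and local descent rules, without a guarantee of efficient global search [4]. Seksaria *et al.* gave a Fourier test for whether a task needs entanglement [5]. Xu *et al.* identified interactions that fixed Clifford entanglers cannot represent [6]. General upper bounds on the capacity and generalization error of quantum models are also known [7], [8], [9]. To our knowledge, none of these works determines the capacity gained by choosing the topology or constructs a topology that attains it.

The closest constructions are classical [10], [11], [12]. Rajput *et al.* fit $N$ points with separation $\delta$ using a deep threshold network of $O(\sqrt N\log^2N+\delta^{-1}\log^2N)$ neurons [11]. From this literature we borrow a first layer of random hyperplanes and the division of the data into about $\sqrt N$ groups. Yarotsky showed that encoding bits in the weights of very deep networks can square an approximation rate [13]. Here a similar gain comes from one entangling block.

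We propose to treat the entanglement matrix as a memory that is written by syndrome coding. Specifically, we prove that:

1) A matrix of density $\mu$ stores asymptotically $h(\mu)$ labels per entry, and no more (Theorem 1).

2) For every sufficiently separated dataset of up to a constant times this size, a configuration with perfect accuracy can be computed in polynomial time (Theorem 2).

3) On almost all labelings at this size, the baseline, the conventional topologies, stochastic search and small ensembles remain at chance (Theorem 3). The accuracy gap therefore tends to 50 percentage points.

4) On smooth planar tasks, the gain extends to unseen inputs (Theorem 4).

Section II develops the method for writing into the entanglement matrix. Section III defines the competing models and bounds their capacity. Section IV proves the four theorems, Section V discusses their scope, and Section VI concludes.

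## II. METHODS

### A. Entanglement Configurations

Following [3], a configuration is a matrix $\boldsymbol\beta\in\{0,1\}^{n\times n}$ with zero diagonal, where $\beta_{ci}=1$ denotes a CNOT from qubit $c$ to qubit $i$. We apply the rows in increasing order. Gates in one row commute.

Throughout, $\mu\in(0,1)$ is fixed, $n$ is sufficiently large, and

$$k=\lfloor\mu(n-1)\rfloor,\qquad h=h(\mu)=-\mu\log_2\mu-(1-\mu)\log_2(1-\mu).$$

In the *constrained mode* every row has $k$ ones. In the *unconstrained mode* the matrix has $nk$ ones in total. All our constructions are constrained, and our upper bounds cover both modes. Asymptotic constants may depend on $\mu$.

Let $\beta_c$ be row $c$, written as a column vector. Over $\mathbb F_2$, that row acts on bit strings by the involution $G_c=I+\beta_ce_c^{\mathsf T}$. The whole block maps $|b\rangle$ to $|Ab\rangle$, where $A=G_n\cdots G_1$. This representation of CNOT circuits is standard [14]. Since $G_je_c=e_c$ for $j\ne c$,

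$$Ae_c=G_n\cdots G_{c}\,e_c. \tag{1}$$

Thus column $c$ of $A$ depends only on rows $c,\dots,n$ of $\boldsymbol\beta$.

### B. DressedQuantumNet

An input $u\in\mathbb R^d$ is mapped to angles $f_j=\frac\pi2\tanh(w_j\cdot u+b_j)$, the usual implementation of [1]. Qubit $j$ is prepared by a Hadamard gate followed by $R_Y(f_j)=e^{-if_jY/2}$. Its Pauli expectations are

$$z_j=\langle Z_j\rangle=-\sin f_j,\qquad x_j=\langle X_j\rangle=\cos f_j .$$

The CNOT block and the rotations $R_Y(\theta_i)$ follow. If $q_i$ is the final expectation of $Z_i$, the difference of the two class logits is

$$F(u)=v_0+\sum_{i=1}^nv_iq_i(u).$$

**Lemma 1.** *The outputs are*

$$q_i=\cos\theta_i\prod_{j:A_{ij}=1}z_j-\sin\theta_i\prod_{j:(A^{-1})_{ji}=1}x_j. \tag{2}$$

*Proof.* The last rotation turns the observable $Z_i$ into $\cos\theta_iZ_i-\sin\theta_iX_i$. Pulled back through the block, $Z_i$ multiplies $|b\rangle$ by $(-1)^{(Ab)_i}$, and $X_i$ sends $|b\rangle$ to $|b+A^{-1}e_i\rangle$. Both expectations factor on the product input. ∎

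We say that $(u,y)$, with $y=\pm1$, is *classified correctly* if

$$yF(u)>\eta\|v\|_1,\qquad \eta=e^{-n}. \tag{3}$$

This convention discards only logits far below the resolution of polynomially many measurement shots. The weights are otherwise arbitrary real numbers. The *capacity* of a family of models is the largest size of a point set on which every labeling is classified correctly by some member.

### C. Writing into the Entanglement Matrix

By (2), the classifier is controlled by $A$, whereas the density constraint applies to $\boldsymbol\beta$. We now show that almost $hn^2$ entries of $A$ can be prescribed freely under that constraint.

*a) A balanced code*

Storing data in a syndrome is a known technique for constrained memories [15]. The following lemma adapts the random covering-code argument [16] so that every coordinate is also balanced.

**Lemma 2.** *For $0<\varepsilon<h$ there is a binary $r\times s$ matrix $H=[I_r\mid P]$, with $r/s\ge h-\varepsilon$, that has the following property. For every $\sigma\in\mathbb F_2^r$, some distribution $\pi_\sigma$ on $\{\xi:H\xi=\sigma\}$ gives every coordinate a mean within $\varepsilon$ of $\mu$.*

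*Proof.* Take $t$ large, put $r=\lfloor(h-\varepsilon/2)t\rfloor$, and draw a uniform $r\times t$ matrix $H_0$. There are $2^{(h-o(1))t}$ words of length $t$ and weight $\lfloor\mu t\rfloor$. Their syndromes are uniform and pairwise independent.

Fix $\sigma$. Count the words with syndrome $\sigma$ and, for each $j$, those among them with $\xi_j=1$. All $t+1$ counts have mean $2^{\Omega(t)}$ and variance at most their mean. By Chebyshev's inequality, with probability $1-o(1)$ they all have relative error at most $1/t$. In that case the uniform distribution on these words has all coordinate means $\mu+o(1)$, and we call $\sigma$ good. Fix an $H_0$ for which at least half of the syndromes are good.

If $\mathcal U\subseteq\mathbb F_2^r$ has density $p$, the average density of $\mathcal U\cap(\mathcal U+g)$ over $g$ is $p^2$. Start with the set of bad syndromes and apply this $\ell=\lceil\log_2(r+1)\rceil$ times. The remaining density is below $2^{-r}$, so it is zero. We obtain $g_1,\dots,g_\ell$ such that every syndrome is a good syndrome plus $\sum_a\lambda_ag_a$ for some bits $\lambda_a$.

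Append $\lceil1/\varepsilon\rceil$ copies of each $g_a$ as new columns. On the copies of $g_a$, draw independent Bernoulli($\mu$) bits, and flip a uniformly chosen one if their parity differs from $\lambda_a$. Each mean moves by at most $\varepsilon$. This defines $\pi_\sigma$ for every $\sigma$, with $s=t+O(\log t)$ and hence $r/s\ge h-\varepsilon$ for large $t$.

The resulting matrix is surjective. Row operations and a column permutation bring it to the form $[I_r\mid P]$ while preserving the stated property. ∎

*b) Programming the columns*

Fix $0<\varepsilon<h/2$, and apply Lemma 2 with tolerance $\varepsilon'=\varepsilon\min(\mu,1-\mu)/2$. Call the first $n_0$ qubits *sinks*, where $\varepsilon n\le n_0<\varepsilon n+s$ and $s$ divides $n-n_0$. Divide the others into consecutive blocks of size $s$. Call the first $r$ qubits of each block *programmable*. There are at least $(h-2\varepsilon)n-O(1)$ of them.

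**Lemma 3.** *Prescribe $A_{ic}$ for every programmable $c$ and every non-sink $i$ outside the block of $c$. The prescription may be supplied from the last block to the first, and may depend on the columns of $A$ in later blocks. A constrained configuration realizing it can be found in randomized polynomial time.*

*Proof.* We fill the rows of $\boldsymbol\beta$ from the last block to the first. By (1), completed columns of $A$ never change.

Let the current block be $c_1<\dots<c_s$, and let $\mathcal I$ be the set of non-sinks outside it. The known matrix $\Gamma=G_n\cdots G_{c_s+1}$ is invertible and fixes $e_j$ for all $j\notin\mathcal I$. Therefore $\Gamma_{\mathcal{II}}$ is invertible, and $(\Gamma b)_{\mathcal I}=\Gamma_{\mathcal{II}}b_{\mathcal I}$ for every $b$.

Within the block, place a gate $c_a\to c_{a'}$ exactly when $a\le r<a'$ and $H_{aa'}=1$. For $i\in\mathcal I$, write $\xi_i=(\beta_{c_1i},\dots,\beta_{c_si})$.

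Follow the string $e_{c_a}$, with $a\le r$, through the rows of this block. Control $c_a$ fires and switches on the qubits $c_{a'}$ with $a'>r$ and $H_{aa'}=1$. These fire later, and no other control in the block fires. Coordinate $i\in\mathcal I$ thus becomes $(H\xi_i)_a$, so

$$(A_{ic_a})_{i\in\mathcal I}=\Gamma_{\mathcal{II}}\big((H\xi_i)_a\big)_{i\in\mathcal I},\qquad a=1,\dots,r. \tag{4}$$

Inverting $\Gamma_{\mathcal{II}}$ gives the syndrome $\sigma_i$ required of each $\xi_i$. Draw the words $\xi_i$ independently from $\pi_{\sigma_i}$.

It remains to correct the row sums. By Hoeffding's inequality, except with probability $e^{-\Omega(n^{1/3})}$, each row of the block now has

$$\mu(n-n_0)\pm\big(\varepsilon'n+O(n^{2/3})\big)$$

ones. Its shortfall from $k$ is $\mu n_0\pm(\varepsilon'n+o(n))$, which lies in $[0,n_0]$ by the choice of $\varepsilon'$. Add that many gates into sinks. These do not affect (4).

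Finally, give each sink any $k$ targets. By (1), this changes no programmable column. The total failure probability is $o(1)$, and the code has constant size. ∎

*c) Realizing sums of parities*

For an affine function $\ell_j$, choose the encoder so that $w_j\cdot u+b_j=-\lambda\ell_j(u)$. With $\operatorname{sgn}0=0$,

$$|z_j-\operatorname{sgn}\ell_j(u)|\le4e^{-2\lambda|\ell_j(u)|}, \tag{5}$$

and $z_j=0$ exactly when $\ell_j(u)=0$. Unused qubits receive $\ell_j\equiv1$. With $\boldsymbol\theta=0$, each output (2) then converges exponentially in $\lambda$ to a product of signs. We call the product of the signs of a subset of the $\ell_j$ a *parity*.

**Lemma 4.** *Let $\chi_1,\dots,\chi_T$, with $T\le n/3$, be any parities of at most $hn/3$ affine functions. A constrained configuration can be computed in randomized polynomial time for which $F\to\sum_tv_t\chi_t$ as $\lambda\to\infty$, at the rate given by (5).*

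*Proof.* Take $\varepsilon=h/20$. Blocks contained in the first half of the register have at least $(\frac12-\varepsilon)(h-\varepsilon)n-O(1)\ge hn/3$ programmable qubits. Assign the affine functions to these qubits. Use the last $T$ qubits as outputs, and set all other output weights to zero. Lemma 3 prescribes the entire corresponding submatrix of $A$. ∎

We will also use a simple observation. Suppose parallel hyperplanes divide the inputs into ordered slabs, and $\ell_j$ is negative exactly on slabs $j,j+1,\dots$. Then every assignment $\omega_1,\omega_2,\dots$ of signs to the slabs is a parity: include $\ell_j$ when $\omega_j\ne\omega_{j-1}$, with $\omega_0=1$.

## III. ANALYTICAL SETUP

### A. Classical Baseline Model for Comparison

The baseline of [3] removes the circuit, leaving

$$F(u)=v_0+\sum_{j=1}^mv_j\tanh(w_j\cdot u+b_j)$$

with $m=n$. We allow $n\le m\le n^2$. The model has $W=O(md)$ real parameters and is scored by (3).

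### B. Conventional Entanglement Topologies and Ensembles

A *fixed circuit* has the trainable encoder and output layer of Section II.B. Between them lies any fixed gate sequence with at most $Qn$ trainable Pauli rotations, where $1\le Q\le n$. It has $W=O(n(d+Q))$ parameters. This covers every single configuration. It also covers the ring, nearest-neighbor, unentangled and fully entangled topologies, in any gate order and repeated $Q$ times.

An *ensemble* averages the softmax probabilities of $M\le n$ fixed circuits with separate weights, as in [3]. Its parameter count is the sum over its members. We allow output weights with $\|v\|_1\le1/\eta$ and count $(u,y)$ as correct when

$$\frac yM\sum_{a=1}^M\tanh\big(F_a(u)/2\big)>\eta .$$

### C. Counting the Available Decisions

The next proof uses polynomial sign counting, as in [8], applied layer by layer, as in [17]. The form of Warren's bound that we need says that $J$ polynomials of degree at most $\Delta$ in $W$ variables have at most $(8e\Delta J)^W$ sign patterns in $\{-,0,+\}^J$ [18].

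**Lemma 5.** *Fix $N\le n^3$ points and one of the models above, with $W$ parameters. There is a set $\mathcal H\subseteq\{\pm1\}^N$ with $\log|\mathcal H|=O(W\log n)$ that has the following property. For each parameter choice, some member of $\mathcal H$ assigns the label $y$ to every point $u$ for which $(u,y)$ is classified correctly.*

*Proof.* Put $\rho=\eta^2/(16n)$. The functions $\tanh t$, $\sin(\frac\pi2\tanh t)$ and $\cos(\frac\pi2\tanh t)$ are analytic and bounded by 3 on $|\operatorname{Im}t|\le\pi/4$. Outside an interval $[-R,R]$ with $R=O(n)$, each is within $\rho$ of its limit at the corresponding end.

On $[-R,R]$, Bernstein's theorem gives degree-$\Delta$ polynomial approximations with error $O(Re^{-\Omega(\Delta/R)})$ [19, Thm. 8.2]. Thus each function is uniformly within $\rho$ of a three-piece polynomial of degree $O(n^2)$.

Substitute these approximations to obtain $\widetilde F$. In a circuit, each one-qubit density matrix changes by at most $2\rho$ in trace norm. Their tensor product changes by at most $(1+2\rho)^n-1\le4n\rho$. Hence

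$$|\widetilde F-F|\le\eta^2\|v\|_1/4,$$

and the same bound holds for the baseline. At a correctly classified point, $\widetilde F$ therefore has the correct sign.

Treat the cosine and sine of each trainable angle as separate variables, which at most doubles $W$. The polynomial pieces in use are determined by the signs of $w_j\cdot u+b_j\pm R$ at the $N$ points. These have $n^{O(W)}$ patterns. Within each pattern, the $N$ values of $\widetilde F$ are polynomials of degree $O(n^3)$ in the parameters, and have $n^{O(W)}$ sign patterns. Let $\mathcal H$ collect these patterns, reading zero as $+1$.

For an ensemble, also approximate the final $\tanh$. The average changes by at most $\eta/8+\rho<\eta$. Count first the encoder pieces, then the signs of $\widetilde F_a/2\pm R$, and then the signs of the final polynomials, whose degree is $O(n^5)$. Each stage contributes a factor $n^{O(W)}$. ∎

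In particular, a single configuration has capacity $O(nd\log n)$ whenever $d\le n$.

## IV. RESULTS

### A. Capacity as a Function of Entanglement Density

**Theorem 1 (entropy law).** *If $3\le d=o(n/\log n)$, the family of configurations with density $\mu$, in either mode, has capacity*

$$\big(h(\mu)+o(1)\big)n^2 .$$

*Proof.* For the upper bound, suppose every labeling of $N\le2n^2$ points is realized. Lemma 5 gives

$$2^N\le\binom{n(n-1)}{nk}\,n^{O(nd)}=2^{(h+o(1))n^2}.$$

A larger set is excluded by passing to a subset.

For the lower bound, work in $\mathbb R^3$, fix $\varepsilon$, and use the blocks of Lemma 3. Put $L=\lceil\sqrt n\rceil$. Assign to the first $2L$ programmable qubits the *address* functions

$$u_1-a\quad\text{and}\quad u_2-a,\qquad a=1,\dots,L.$$

List the other programmable qubits in decreasing order as $p_1,\dots,p_J$, and assign $j-\frac12-u_3$ to $p_j$.

As outputs, use all non-sinks whose blocks contain no address qubit. Give each output $i$ a distinct address $(a_i,a_i')\in\{1,\dots,L\}^2$. The point set is

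$$\{(a_i,a_i',j):\ i\text{ is an output, and }p_j\text{ is outside the block of }i\}.$$

Its size is at least

$$\big((1-\varepsilon)n-O(\sqrt n)\big)\big((h-2\varepsilon)n-O(\sqrt n)\big)\ge(h-3\varepsilon-o(1))n^2 .$$

Prescribe row $i$ of $A$ to contain every address qubit except those for $u_1-a_i$ and $u_2-a_i'$. At any other address, output $i$ contains a zero factor. At its own address, its address factors multiply to a known sign in the limit $\lambda\to\infty$. Let $v_i$ be that sign, and set the remaining output weights to zero. In the limit,

$$F(a_i,a_i',j)=(-1)^{A_{ip_1}+\dots+A_{ip_j}}. \tag{6}$$

Given the labels, prescribe $A_{ip_j}$ in increasing order of $j$ so that (6) is correct. Some earlier entries in this sum may lie in the block of $i$ and so cannot be prescribed. They are already known when the block of $p_j$ is processed, so Lemma 3 applies.

By (5), $\lambda=O(\log n)$ gives $yF\ge1/2$ at every point, with $\|v\|_1\le n$. Thus (3) holds. Since $\varepsilon$ is arbitrary, the theorem follows. ∎

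### B. Constructive Configurations for Arbitrary Separated Data

Theorem 1 uses a specially arranged point set. The next result applies to given data and loses only a constant factor.

**Theorem 2.** *There are absolute constants $c,C>0$ with the following property. Let $N$ points in the unit ball of $\mathbb R^d$ have mutual distances at least $\delta$, and suppose*

$$N\le c\,hn^2,\qquad hn\ge C\delta^{-1}\log(2N). \tag{7}$$

*For any labels, a randomized polynomial-time algorithm finds a constrained configuration and weights such that*

$$yF(u)\ge\|v\|_1/\sqrt n>0$$

*at every labeled point. Only $\boldsymbol\beta$ depends on the labels.*

We use the following consequence of Spencer's theorem [20], in its algorithmic form [21], and of the rounding argument in [22].

*Rounding fact.* There is an absolute constant $K$ with this property. Suppose $\Phi$ has entries in $[-1,1]$ and at most $D$ rows and $D$ columns, and $x$ has entries in $[-1,1]$. Then a sign vector $\omega$ with $\|\Phi(\omega-x)\|_\infty\le K\sqrt D$ can be found in randomized polynomial time.

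Step 3 below is Mendelson's small-ball method [23]. Step 4 combines a linear program with discrepancy rounding, as was done for the binary perceptron in [24].

*Proof.* Set

$$T=\lfloor n/3\rfloor,\qquad J=\lfloor hn/6\rfloor,\qquad D=\big\lfloor T\min\{2^{-14},(32K)^{-1}\}\big\rfloor .$$

For a small enough absolute $c$, we have $N\le JD$.

*Step 1: slabs.* Sort the points along a direction on which their projections are distinct. Divide them into at most $J$ slabs, each containing at most $D$ points. By Section II.C, at most $J$ affine functions express every assignment of signs to these slabs as a parity.

*Step 2: random hyperplanes.* Draw $J$ further functions $g\cdot u-\tau$ independently, with $g$ standard Gaussian and $\tau$ uniform on $[-4,4]$.

Fix a set of two or four data points. The probability that two of their projections are within $\delta/20$ is at most $6/(10\sqrt{2\pi})<1/4$. The probability that some projection leaves $[-4,4]$ is at most $4/16$. If neither event occurs, $\tau$ falls between the two smallest projections with probability at least $\delta/160$.

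Each function is therefore negative on exactly one point of the set with probability at least $\delta/320$. With probability at least

$$1-N^4e^{-\delta J/320}\ge9/10,$$

every such set has a function of this kind, provided $C$ is large enough. Fix these functions.

Let $\chi$ be the parity of a uniformly random subset of them. The product of the values of $\chi$ at two or four distinct data points then has mean zero. For every unit vector $a$, the variable $X=\sum_ua_u\chi(u)$ consequently satisfies $\mathbb EX^2=1$ and $\mathbb EX^4\le3$. The Paley–Zygmund inequality gives

$$\Pr(|X|\ge1/2)\ge3/16. \tag{8}$$

*Step 3: a uniform norm bound.* Draw $T$ independent parities $\chi_t$ of this kind. For one slab, form the matrix $\Phi_{ut}=\chi_t(u)$, with columns $\Phi_t$. We claim that, with probability at least $1-e^{-T/512}$,

$$\|\Phi^{\mathsf T}a\|_1\ge\frac T{16}\|a\|_2\qquad\text{for all }a. \tag{9}$$

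Put $\psi(x)=\min(|x|,1/2)$ and

$$Z=\sup_{\|a\|_2=1}\Big(\mathbb E\psi(a\cdot\Phi_1)-\frac1T\sum_t\psi(a\cdot\Phi_t)\Big).$$

Symmetrization and contraction [25], with independent random signs $\epsilon_t$, yield

$$\mathbb EZ\le\frac2T\,\mathbb E\Big\|\sum_t\epsilon_t\Phi_t\Big\|_2\le2\sqrt{D/T}\le\frac1{64}.$$

Changing one column changes $Z$ by at most $1/(2T)$. The bounded-differences inequality [25] therefore gives $Z\le1/32$, except with probability $e^{-T/512}$. By (8), $\mathbb E\psi(a\cdot\Phi_1)\ge3/32$. This proves (9), which then holds for all slabs simultaneously with probability $1-o(1)$.

*Step 4: choosing signs.* The convex set $\Phi[-1,1]^T$ has support function $\|\Phi^{\mathsf T}a\|_1$. By (9), it contains the Euclidean ball of radius $T/16$. If $\mathbf y$ is the label vector of the slab, the system

$$\Phi x=\frac{T}{16\sqrt D}\,\mathbf y,\qquad x\in[-1,1]^T,$$

is therefore feasible. Linear programming finds a vertex, at which at most $D$ coordinates are not $\pm1$. Apply the rounding fact to those coordinates. We obtain $\omega\in\{\pm1\}^T$ with

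$$y_u(\Phi\omega)_u\ge\frac T{16\sqrt D}-K\sqrt D\ge\frac T{32\sqrt D}\ge4\sqrt T \tag{10}$$

for every point $u$ in the slab.

*Step 5: writing the configuration.* Do this separately in each slab, and let $\omega_t(u)$ be the $t$th sign chosen for the slab containing $u$. By Step 1, $\omega_t(u)\chi_t(u)$ is a single parity of at most $2J\le hn/3$ affine functions.

Lemma 4 realizes the sum of these $T$ parities with unit output weights, so $\|v\|_1=T$. Choose $\lambda$ so that the error in $F$ is at most 1. Then (10) gives the stated margin.

The procedure succeeds with probability at least $1/2$. Its output can be checked using (2), so it can be repeated until it succeeds. ∎

Thus $O\big(\sqrt{N/h}+\log(2N)/(h\delta)\big)$ qubits suffice. When $d=o(n/\log n)$, the upper bound in Theorem 1 shows that the first condition in (7) is optimal up to the value of $c$.

The separation condition is mild. Draw $N=O(n^2)$ points from a bounded density on the ball in a fixed dimension $d\ge5$. For $\delta=\Theta(\log n/n)$, the probability of a pair closer than $\delta$ is $O(N^2\delta^d)=o(1)$.

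### C. Comparison to the Baseline, Conventional Topologies and Stochastic Search

**Theorem 3.** *Fix $N\le n^3$ points and a list of $\Lambda$ models from Section III, each with at most $W$ parameters. For all but a fraction $e^{-n}$ of the labelings, every model on the list has accuracy at most*

$$\frac12+O\left(\sqrt{\frac{W\log n+\log\Lambda}{N}}\right) \tag{11}$$

*for every choice of its parameters.*

*Proof.* Let $\mathcal H$ be the union of the sets in Lemma 5. A model's accuracy is at most the largest fraction of labels matched by a member of $\mathcal H$. For uniform labels, a fixed member matches more than a fraction $1/2+t$ with probability at most $e^{-2Nt^2}$. Take $t^2=(\ln|\mathcal H|+n)/(2N)$ and use a union bound, noting that $W\ge n$. ∎

The stochastic method of [3] draws its list independently of the labels, so (11) applies however the winner is selected and trained. Ensembles of $M$ members drawn from that list form a new list of size at most $\Lambda^M$.

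The theorem also covers a search that chooses each configuration from the accuracies observed in earlier trials. Each observation has at most $N+1$ values. Once the search's random choices are fixed, $q$ trials can reach at most $(q+1)(N+1)^q$ configurations, which again form a label-independent list. Table I collects these consequences.

TABLE I. PROVED ACCURACY ON $N=\lfloor chn^2\rfloor$ POINTS SATISFYING (7), FOR FIXED $d$. EACH UPPER BOUND HOLDS FOR ALL BUT A FRACTION $e^{-n}$ OF THE LABELINGS.

| Model | Accuracy |
|---|---|
| **Configuration from Theorem 2** | **1, for every labeling** |
| Classical baseline of width $n$ | $\le\frac12+O(\sqrt{\log n/n})$ |
| Ring, nearest-neighbor, unentangled or fully entangled, with $Q$ layers | $\le\frac12+O(\sqrt{Q\log n/n})$ |
| Best of $\Lambda$ stochastic configurations | $\le\frac12+O(\sqrt{n\log n+\log\Lambda}/n)$ |
| Best $M$-member ensemble from those configurations | $\le\frac12+O(\sqrt{M(n\log n+\log\Lambda)}/n)$ |
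| Search guided by $q$ observed accuracies | $\le\frac12+O(\sqrt{(n+q)\log n}/n)$ |

To exceed chance by a constant on these tasks, the baseline needs width $\Omega(n^2/\log n)$, and stochastic search needs $2^{\Omega(n^2)}$ samples.

### D. Performance on Unseen Inputs

Let $u$ be uniform on $[0,1]^2$, and let $\varphi(u)=\mathbb E[y\mid u]$. For $0<\alpha\le1$, call the task *$\alpha$-Hölder* if $|\varphi(u)-\varphi(u')|\le\|u-u'\|^\alpha$. The *excess error* of a model is its probability of not classifying a fresh example correctly, minus the Bayes error.

**Theorem 4.** *(a) For every $\alpha$-Hölder task, a randomized polynomial-time algorithm uses $N$ independent examples to produce a constrained configuration with expected excess error*

$$O\big(n^{-\alpha}+n/\sqrt N\big).$$

*(b) For any list of at most $2^n$ configurations, there is an $\alpha$-Hölder task on which every listed configuration, and the width-$n$ baseline, has excess error $\Omega((n\log n)^{-\alpha/2})$ for all weights.*

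*Proof of (a).* Divide the square into an $L\times L$ grid, with $L=\lfloor hn/7\rfloor$. In each cell, let $\widehat\varphi$ be $L^2/N$ times the sum of the observed labels. Predict its sign, breaking ties as $+1$. This is the standard histogram rule.

Wherever the prediction is wrong, $|\varphi|\le|\widehat\varphi-\varphi|$. The bias is at most $(\sqrt2/L)^\alpha$, and the variance is at most $L^2/N$. The expected excess error is therefore at most $(\sqrt2/L)^\alpha+L/\sqrt N$.

Within grid column $a$, the prediction is a parity $\chi_a$ of $L$ thresholds on $u_2$. Off the grid lines, the full prediction equals

$$\frac12\sum_{a=1}^L\Big[\operatorname{sgn}\Big(u_1-\frac{a-1}L\Big)-\operatorname{sgn}\Big(u_1-\frac aL\Big)\Big]\chi_a(u_2).$$

This uses $2L\le n/3$ parities of $2L+1\le hn/3$ affine functions, so Lemma 4 applies. With $\lambda=n^4$, the network reproduces the prediction in the sense of (3) at all points farther than $n^{-3}$ from the grid lines. The remaining area is $O(n^{-2})$. ∎

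*Proof of (b).* Use an $L\times L$ grid with $L=\lceil C_1\sqrt{n\log n}\rceil$, where $C_1$ is a large constant. Give each cell $S$ an independent uniform sign $y_S$, and set

$$\varphi(u)=\tfrac12\,y_S\operatorname{dist}(u,\partial S)^\alpha,\qquad u\in S.$$

This task is $\alpha$-Hölder. On the central square of each cell, which occupies a quarter of its area, $|\varphi|\ge\frac12(4L)^{-\alpha}$.

Fix an offset within the central square, and take the corresponding point in every cell. Apply Theorem 3 to these $L^2$ points, with labels $y_S$ and $W=O(n)$. For large $C_1$, the expected minimum fraction missed, over all listed models and all weights, is at least $1/4$.

Each miss costs at least $|\varphi(u)|$ in conditional excess error. The minimum of an integral is at least the integral of the minima. Integrating over the offset therefore shows that the expected minimum excess error is at least $(4L)^{-\alpha}/32$. Some choice of the signs attains this bound. ∎

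With $N\ge n^{2+2\alpha}$ examples, the designed topology thus squares, up to logarithms, the best worst-case error that a fixed topology could attain with unlimited data.

## V. DISCUSSION

Our results prove the hypothesis of [3] in the large-register regime. Constructive configurations exist for almost every labeling of any sufficiently separated point set of size $\lfloor chn^2\rfloor$, in dimension $o(n/\log n)$. Their advantage is asymptotically the largest possible over a classifier at chance, and they can be computed without training any candidate circuit.

The entropy law also gives density a precise role. The leading term of the capacity is symmetric about 50% density, peaks there at $n^2$, and vanishes as the density approaches either extreme. The number of available topologies determines this term. Requiring the same number of gates from every qubit costs nothing at leading order. The law agrees qualitatively with the preference for intermediate density reported in [3], although it does not establish the cause of that observation.

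The advantage is measured at equal width and is not a quantum computational speedup. By (2), the model can be evaluated classically in $O(n^2+nd)$ operations once $A$ and $A^{-1}$ are known. A classical network with product units and the same connection bits computes the same function.

This study has limitations. We do not improve or reproduce the cardiac MRI accuracy in [3], and our constants give no guarantee at eight qubits. Theorems 1–3 concern fitting labels, while Theorem 4 treats unseen inputs only in two dimensions. The constructions assume noiseless gates, steep encoders and row-by-row gate order. The upper bounds hold for every fixed gate order, but rely on the resolution convention (3).

Future work could seek the sharp constant for arbitrary separated data, extend Theorem 4 to higher dimensions, and test the construction on clinical features.

## VI. CONCLUSION

We showed that choosing the entanglement matrix of a one-layer hybrid classifier raises its capacity from $O(nd\log n)$ to $(h(\mu)+o(1))n^2$. A polynomial-time algorithm attains this order on every sufficiently separated dataset. For almost all labelings at that size, the classical baseline, conventional topologies and stochastic search remain at chance. On smooth planar tasks, the same method gives a nearly quadratic improvement in worst-case test error.

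## REFERENCES

[1] A. Mari, T. R. Bromley, J. Izaac, M. Schuld, and N. Killoran, "Transfer learning in hybrid classical-quantum neural networks," *Quantum*, vol. 4, p. 340, 2020.

[2] J. Bowles, S. Ahmed, and M. Schuld, "Better than classical? The subtle art of benchmarking quantum machine learning models," arXiv:2403.07059, 2024.

[3] M. Mehrnia and M. S. M. Elbaz, "Stochastic entanglement configuration for constructive entanglement topologies in quantum machine learning with application to cardiac MRI," arXiv preprint, Jul. 2025.

[4] Y. Wang, "When expressivity is not enough: Discrete routing geometry in variational quantum circuits," arXiv:2610.07697, 2026.

[5] M. Seksaria, A. Desu, and A. Prabhakar, "Data informed ansatz selection for variational quantum circuits," arXiv:2611.05079, 2026.

[6] J. Xu, C. Li, D. Zeng, J. Paisley, and Q. Zhao, "What fixed Clifford entanglers cannot learn: Parity selection rules for data re-uploading circuits," arXiv:2606.11673, 2026.

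[7] L. G. Wright and P. L. McMahon, "The capacity of quantum neural networks," arXiv:1908.01364, 2019.

[8] M. C. Caro and I. Datta, "Pseudo-dimension of quantum circuits," *Quantum Mach. Intell.*, vol. 2, 2020.

[9] M. C. Caro *et al.*, "Generalization in quantum machine learning from few training data," *Nat. Commun.*, vol. 13, 2022.

[10] R. Vershynin, "Memory capacity of neural networks with threshold and ReLU activations," arXiv:2001.06938, 2020.

[11] S. Rajput, K. Sreenivasan, D. Papailiopoulos, and A. Karbasi, "An exponential improvement on the memorization capacity of deep threshold networks," in *Proc. NeurIPS*, 2021.

[12] G. Vardi, G. Yehudai, and O. Shamir, "On the optimal memorization power of ReLU neural networks," in *Proc. ICLR*, 2022.

[13] D. Yarotsky, "Optimal approximation of continuous functions by very deep ReLU networks," in *Proc. COLT*, 2018.

[14] K. N. Patel, I. L. Markov, and J. P. Hayes, "Optimal synthesis of linear reversible circuits," *Quantum Inf. Comput.*, vol. 8, 2008.

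[15] G. Cohen, P. Godlewski, and F. Merkx, "Linear binary code for write-once memories," *IEEE Trans. Inf. Theory*, vol. 32, 1986.

[16] P. Delsarte and P. Piret, "Do most binary linear codes achieve the Goblick bound on the covering radius?" *IEEE Trans. Inf. Theory*, vol. 32, 1986.

[17] P. L. Bartlett, V. Maiorov, and R. Meir, "Almost linear VC-dimension bounds for piecewise polynomial networks," *Neural Comput.*, vol. 10, 1998.

[18] P. W. Goldberg and M. R. Jerrum, "Bounding the Vapnik–Chervonenkis dimension of concept classes parameterized by real numbers," *Mach. Learn.*, vol. 18, 1995.

[19] L. N. Trefethen, *Approximation Theory and Approximation Practice*. SIAM, 2013.

[20] J. Spencer, "Six standard deviations suffice," *Trans. Amer. Math. Soc.*, vol. 289, 1985.

[21] S. Lovett and R. Meka, "Constructive discrepancy minimization by walking on the edges," *SIAM J. Comput.*, vol. 44, 2015.

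[22] L. Lovász, J. Spencer, and K. Vesztergombi, "Discrepancy of set-systems and matrices," *Eur. J. Combin.*, vol. 7, 1986.

[23] S. Mendelson, "Learning without concentration," *J. ACM*, vol. 62, 2015.

[24] S. Li, T. Schramm, and K. Zhou, "Discrepancy algorithms for the binary perceptron," arXiv:2408.00796, 2024.

[25] S. Boucheron, G. Lugosi, and P. Massart, *Concentration Inequalities*. Oxford University Press, 2013.
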